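\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\bd}{\mathbf d}
\newcommand{\sM}{\mathsf M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sv}{\mathsf v}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\tr}{tr}
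\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Shear viscosity at a physical vacuum boundary: well-posedness
and ill-posedness of the Israel--Stewart equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Israel--Stewart equations with shear and bulk viscosity for a
gas surrounded by vacuum, when the shear modulus $\eta/\tau_\pi$ vanishes like
the pressure. Whether this free boundary problem is well posed depends on the
second-order transport coefficients. If the stress law is symmetrizable,
smooth data near local equilibrium have unique smooth solutions, which depend
smoothly on the data. If an explicit polynomial in the coefficients is
nonzero, the problem is ill posed arbitrarily close to local equilibrium, and
generic data of finite regularity have no solution. The cause is a surface
wave that becomes unstable at third order in the shear stress, with a growth
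rate unbounded in the frequency. The second case includes the usual
Israel--Stewart equations for an ideal gas. For a class of corotational
theories, the two results give a necessary and sufficient condition.
\end{abstract}
\tableofcontents

\section{Introduction}
Theories of Israel--Stewart type \cite{IS,DNMR} are used to model viscous
matter in heavy-ion collisions and in neutron stars; see the survey \cite{D}.
In both applications the matter has an edge. Zhong \cite{Z1,Z2} began the
mathematical study of this edge and constructed local solutions when bulk
viscosity is the only dissipation. The equations used in practice also contain
shear viscosity. We ask whether the vacuum problem for those equations is well
posed, and find that for most choices of the coefficients it is not.

We work in Minkowski space. The fluid has baryon density $n$, energy density
$\rho$, pressure $p(\rho,n)$, four-velocity $u$ with $u\cdot u=-1$, bulk stress
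$\Pi$ and symmetric traceless shear stress $\pi$. Let $E=(E_1,E_2,E_3)$ be the
orthonormal frame of $u^\perp$ obtained from the standard one by a pure boost.
Tensors orthogonal to $u$ are identified with their matrices in this frame. Put
$L_{ab}=E_a\cdot\p_{E_b}u$ and $\theta=\tr L$. Let $\sigma=\langle L\rangle$ be
the symmetric traceless part of $L$ and $W$ its antisymmetric part. With
$P=(p+\Pi)I+\pi$, the equations are
\begin{equation}\label{IS}
\begin{aligned}
&\p_\mu(nu^\mu)=0,\qquad \p_\mu(\rho u^\mu u^\nu+P^{\mu\nu})=0,\\
&\tau_\Pi\dot\Pi+\Pi=-\zeta\theta-\delta_{\Pi\Pi}\Pi\theta
   -\lambda_{\Pi\pi}\,\pi:\sigma,\\
&\tau_\pi\dot\pi+\pi=-2\eta\sigma-\delta_{\pi\pi}\theta\pi
   -\tau_{\pi\pi}\langle\pi\sigma\rangle-\lambda_{\pi\Pi}\Pi\sigma
   +\varpi\tau_\pi(W\pi-\pi W).
\end{aligned}
\end{equation}
Here a dot is $u^\mu\p_\mu$ followed by projection onto $u^\perp$. The choice
$\varpi=0$ gives the system of \cite{BDHNR,CSBDN}. The choice $\varpi=1$ gives
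the corotational (Jaumann) derivative, and kinetic theory produces $\varpi=-1$.

\subsection{Physical vacuum boundary condition and Eulerian formulation}
Fix $\kappa>0$ and put $\alpha=1/\kappa$, $\beta=1+\alpha$, $r=n^\kappa$. We write
\[
\rho=n+n^{1+\kappa}\varepsilon,\qquad
(p,\Pi,\pi,P)=n^{1+\kappa}(\hat p,\hat\Pi,\hat\pi,\hat P),\qquad
\Sigma=(\varepsilon,\hat\Pi,\hat\pi).
\]
The \emph{physical vacuum condition} is that $r$ vanishes on the boundary like
the distance to it, while $\varepsilon>0$ and $\Sigma$ is regular up to the
boundary. We assume that $\hat p>0$, and that $\hat p$, $\varpi$ and
\[
\frac{(\eta/n^{1+\kappa},\,1,\,\delta_{\pi\pi},\,\tau_{\pi\pi},\,
\lambda_{\pi\Pi})}{\tau_\pi},\qquad
\frac{(\zeta/n^{1+\kappa},\,1,\,\delta_{\Pi\Pi},\,\lambda_{\Pi\pi})}{\tau_\Pi}
\]
are smooth functions of $(r,\varepsilon)\in[0,\infty)\times(0,\infty)$. This
allows the kinetic relation $\eta=\tau_\pi p$. It covers the ideal gas
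$p=\kappa(\rho-n)$ and the law $p=\rho^{1+\kappa}$ of \cite{Z2}.

Define
\begin{gather*}
q=\hat p+\hat\Pi,\qquad
G=\frac{\eta+\frac12\lambda_{\pi\Pi}\Pi}{\tau_\pi n^{1+\kappa}},\qquad
K=(1+\kappa)\hat p+\kappa r\hat p_r+(q-\kappa\varepsilon)\hat p_\varepsilon
 +\frac{\zeta+\delta_{\Pi\Pi}\Pi}{\tau_\Pi n^{1+\kappa}},\\
a=\frac{\delta_{\pi\pi}}{\tau_\pi},\qquad
b=\p_\rho p+\frac{\lambda_{\Pi\pi}}{\tau_\Pi},\qquad
c=\frac{\tau_{\pi\pi}}{2\tau_\pi},
\end{gather*}
and abbreviate
\[
G'=G+q,\quad K'=K+\tfrac43G,\quad \Lambda=K'-G-G',\quad
a_1=a-1-\tfrac23c,\quad a_2=b-\tfrac23c,\quad c_\pm=\tfrac12(c\pm\varpi).
\]
We have $\dot n=-n\theta$ and $\dot\rho=-\rho\theta-P:L$. Therefore the
derivative of $p+\Pi$ is
$-n^{1+\kappa}(K\theta+b\,\hat\pi:L)-\Pi/\tau_\Pi$. Adding the equation for
$\pi$ gives
\begin{equation}\label{rate}
\dot P+\theta P-PL^T=-n^{1+\kappa}\A(L)-\frac{\Pi}{\tau_\Pi}I-\frac{\pi}{\tau_\pi},
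\end{equation}
where
\begin{equation}\label{A}
\A(L)=\Lambda\theta I+GL+G'L^T+a_1\theta\hat\pi+a_2(\hat\pi:L)I
+c_+(\hat\pi L+L^T\hat\pi)+c_-L\hat\pi+(1+c_-)\hat\pi L^T .
\end{equation}

\begin{defn}\label{def:sym}
The theory is \emph{symmetrizable} if, near the equilibrium states considered,
there is a smooth positive definite symmetric matrix $S(r,\Sigma)$ that commutes
with $\hat\pi$, is scalar when $\hat\pi=0$, and satisfies
$S\A(L):L'=S\A(L'):L$ for all matrices $L,L'$.
\end{defn}

Two families can be read off from \eqref{A}.
\begin{itemize}
\item If $\varpi=1$ and $a=1+b$, then $c_+=1+c_-$ and $a_1=a_2$. One can take
$S=I$.
\item If $c_+=a_2=0$ and $(1+c_-)\Lambda=G'a_1$, one can take
$S=(G'I+(1+c_-)\hat\pi)^{-1}$. This includes the coefficients of the ten-moment
closure \cite{LM}: $\varpi=-1$, $c=1$, $a=\frac53$, $b=\frac23$, $G=q$,
$K=\frac53q$.
\end{itemize}
The obstruction to well-posedness is the polynomial
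\begin{equation}\label{I}
\begin{aligned}
\mathcal I={}&(1+c)(a_2+c_+)\big[G'(a_1+1+2c_-)-G(a_1+2c_+)\big]\\
&-c_+\big[2G'(a_1+1+c_-)(a_2+c)-2G(a_1+c_+)(a_2+c+1)+(1-\varpi)(K'-G)\big].
\end{aligned}
\end{equation}
We multiply it by two factors that exclude persistent resonances:
\[
\mathfrak D=\mathcal I\cdot(G-cq)\cdot\big(2(1+2c)G+(c+3\varpi)(2G+q)\big).
\]

\subsection{Lagrangian formulation and main result}
Let $\Omega\subset\R^3$ be a smooth bounded domain. The flow map
$\phi(\tau,y)$ is defined by $\p_\tau\phi=u$ and $\phi(0,y)=(0,X_0(y))$, where
$X_0$ is an orientation-preserving embedding of $\overline\Omega$. Thus
$y^0=\tau$ is proper time. Let $J=\det\p\phi$. The function $w=(nJ)^\kappa$ does
not depend on $\tau$, and $r=wJ^{-\kappa}$. The physical vacuum condition says
that $w$ is a defining function of $\Omega$.

The unknown is $U=(\vec u,Y)$, where $Y=(\p_y\phi,\Sigma)$, $J>0$ and
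$\varepsilon>0$. For $A=0,\dots,3$ let $\p_\mu y^A$ be the inverse of the matrix
$(u,\p_y\phi)$, and set
\[
\sv_A=E\cdot\p_Au\in\R^3,\qquad \omega^A=(E_a^\mu\p_\mu y^A)_a\in\R^3,\qquad
\sT^{A\nu}=J^{-\kappa}(\varepsilon u^\mu u^\nu+\hat P^{\mu\nu})\p_\mu y^A .
\]
Then $L=\sv_A\otimes\omega^A$. Put
$\D_j=w^{-\alpha}\p_jw^\beta=w\p_j+\beta(\p_jw)$. By the Piola identity,
\eqref{IS} is equivalent to
\begin{subequations}\label{Lag}
\begin{align}
\sv_0+E\cdot(w\,\p_\tau\sT^0+\D_j\sT^j)&=0,\label{Lag1}\\
\p_\tau Y-\mathcal B^A\sv_A-\mathcal R&=0.\label{Lag2}
\end{align}
\end{subequations}
Equation \eqref{Lag1} is the momentum equation. Equation \eqref{Lag2} collects
$\p_\tau\p_j\phi=E\sv_j$, the energy equation
$\p_\tau\varepsilon=(\kappa\varepsilon-q)\theta-\hat\pi:L$, and the two relaxation
equations divided by $n^{1+\kappa}$. The rotation of the frame $E$ contributes to
$\mathcal B^0$. The coefficients $\sT^A,\mathcal B^A,\mathcal R$ are smooth
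functions of $(w,U)$. We denote the left side of \eqref{Lag} by $\cF(U,w)$.

A \emph{datum} is a smooth tuple $\bd=(w,X_0,\vec u_0,\Sigma_0)$. We fix one
defining function $w_*$, and norms of $w$ always mean norms of $w/w_*$.

\begin{defn}\label{def:eq}
An \emph{equilibrium datum} is a datum with $\hat\Pi=0$, $\hat\pi=0$ and
\[
G>0,\quad K>0,\quad rK'\le1+r(\varepsilon+\hat p)\quad\text{on }\overline\Omega,
\qquad K\ge(1+\kappa)\hat p\quad\text{on }\p\Omega .
\]
\end{defn}
The third inequality is causality. The fourth holds for both equations of state
above whenever $\zeta/\tau_\Pi\ge0$. The velocity and the shape of the body are
arbitrary.

\begin{defn}\label{def:wp}
The problem is \emph{well posed at $\bd$} if there are $T,C,N_0>0$,
$\vartheta>\frac12$ and a $C^\infty$-neighborhood of $\bd$ in which every datum
has a smooth solution on $[0,T]$, in such a way that
\[
\|U'-U''\|_{C^1([0,T]\times\overline\Omega)}\le C\|\bd'-\bd''\|_{C^{N_0}}^\vartheta .
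\]
\end{defn}
This notion tolerates any finite loss of derivatives. Our results are stated
precisely in Section~\ref{sec:main}.

\begin{thm}[Main result, informal]
Consider data close to an equilibrium datum.
\begin{enumerate}
\item[(i)] If the theory is symmetrizable, the problem is well posed at all these
data, and solutions are unique.
\item[(ii)] If $\mathfrak D\ne0$ at some boundary point, the problem is well posed
at none of these data, and generic data of finite regularity have no solution.
\item[(iii)] For an ideal gas with $\varpi=\tau_{\pi\pi}=0$ and nonnegative
coefficients, (ii) applies. For an ideal gas with $\varpi=1$, constant ratios
$a,b$ and $0\le c<G/\hat p$, the problem is well posed if and only if
\[
\frac{\delta_{\pi\pi}}{\tau_\pi}=1+\kappa+\frac{\lambda_{\Pi\pi}}{\tau_\Pi}.
\]
\end{enumerate}
\end{thm}

We do not decide the case of non-symmetrizable theories with $\mathfrak D=0$ on
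the whole boundary. We also need $G>0$, so the shear-free problem of \cite{Z2} is
not a special case of ours.

\subsection{Difficulty and strategy}
On short time scales the viscous gas responds like a prestressed solid with
moduli $\A$. In general $\A$ is not symmetric. Near equilibrium this does not
make the interior speeds complex. Indeed, split the acoustic matrix into
longitudinal and transverse parts. Its two off-diagonal blocks are multiples of
the same vector, so eliminating the longitudinal component leaves a symmetric
$2\times2$ problem.

At the boundary all speeds vanish like $\sqrt w$. A wave of tangential frequency
$k$ is then trapped in a layer of width $1/k$, and it evolves like
$\exp(\pm i\sqrt{\lambda k}\,\tau)$, where $\lambda$ is an eigenvalue of an
ordinary differential operator $\cL$. A non-real $\lambda$ gives growth at a rate
proportional to $\sqrt k$. In a Laguerre basis $\cL$ is block tridiagonal, and we
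use this to follow one eigenvalue. It stays real to second order in $\hat\pi$.
At third order its imaginary part is a multiple of
$\mathcal I\det(e_2,\hat\pi e_2,\hat\pi^2e_2)$, where $e_2$ is orthogonal to the
wave vector and to the boundary normal. The effect is therefore
three-dimensional.

When $\mathfrak D\neq0$ we have no energy estimate, and hence no exact solutions
to compare. We instead test a hypothetical solution against a decaying
approximate solution of the adjoint linearized system.

In the symmetrizable case we use the Nash--Moser theorem. In general one normal
derivative costs two time derivatives, so the usual $C^k$ norms are unsuitable.
We prove tame estimates in the $C^k$ norms of the variable $\sqrt w$.

\subsection{Related work}
\emph{Physical vacuum boundaries.} Local well-posedness for the Euler equations
is proved in \cite{CS,JM,IT}, and for the relativistic Euler equations in
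\cite{DIT}. Makino \cite{Mak} applied the Nash--Moser theorem to this kind of
degeneracy in spherical symmetry. Laguerre modes for an inviscid polytropic
atmosphere go back to Lamb \cite{Lamb}.

\emph{Relativistic viscous fluids.} Without a free boundary, well-posedness with
bulk viscosity is proved in \cite{BDN}. Causality with shear viscosity is studied
in \cite{BDHNR}. Strong hyperbolicity and Sobolev well-posedness are established
under algebraic conditions in \cite{CSBDN}. The work closest to ours is
\cite{Z1,Z2}, where $\pi=0$ and $\Pi/p$ vanishes on the boundary. We know of no
earlier result, positive or negative, for \eqref{IS} with shear viscosity and a
vacuum boundary.

\emph{Non-symmetric stress laws and ill-posedness.} The role of symmetry in rate
laws is classical \cite{Hill}. Loret, Martins and Sim\~oes \cite{LMS} observed
that a free surface can trigger flutter in non-associative plastic solids, a
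non-degenerate analogue of our mechanism. Deducing ill-posedness from growing
wave packets follows Lax \cite{Lax}. H\"older formulations for nonlinear problems
appear in \cite{Met,LNT}.

\subsection{Outline of the paper}
\emph{Preliminaries, Sections~\ref{sec:spaces} and~\ref{sec:lin}.} We introduce
the norms and reduce the linearization to a degenerate wave system with memory.

\emph{The boundary operator, Section~\ref{sec:spec}.} We diagonalize $\cL$ at
equilibrium and find a non-real eigenvalue nearby.

\emph{Linear analysis, Sections~\ref{sec:tame} and~\ref{sec:growth}.} We prove
tame estimates in the symmetrizable case and a lower bound in the unstable case.

\emph{Proof of the main theorems, Section~\ref{sec:main}.} We pass to the
nonlinear statements.

\medskip\noindent\textbf{List of notations}
\begin{itemize}
\item $\Lin(\cdots)$ is a linear expression in its arguments with smooth
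coefficients.
\item From now on a dot is $\p_\tau$, and $\p$ stands for the spatial derivatives
$\p_j$, $j=1,2,3$.
\item $Q(\omega,\omega')v=\A(v\otimes\omega')\omega$. Products of complex vectors
are bilinear.
\end{itemize}

\section{Function spaces}\label{sec:spaces}
Let $\|f\|_\gamma^2=\int_\Omega w^\gamma|f|^2dy$, with corresponding space
$L^2_\gamma$. Let $\mathcal H$ be the completion of $C^\infty(\overline\Omega)$
under $\|\xi\|_\alpha+\|\p\xi\|_\beta$. Let $H^{N,\sigma}_w$ be the completion
under $\sum_{|I|\le N}\|w^\sigma\p^If\|_{L^2}$. It embeds in
$C^0(\overline\Omega)$ if $\sigma\geq0$ and $N-\sigma>\frac32$ \cite{IT}.

The set $\tilde\Omega=\{(y,s):s^2=w_*(y)\}\subset\overline\Omega\times\R$ is a
smooth closed manifold. For $f$ on $[0,T]\times\overline\Omega$, let $|f|_k$ be
the $C^k$ norm of its pullback to $[0,T]\times\tilde\Omega$. We use the same
notation for functions of $y$ alone. Near the boundary take coordinates
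$(y',x)$ with $x=w_*=s^2$. Then
\[
\p_x=\tfrac1{2s}\p_s,\qquad x\p_x=\tfrac s2\p_s,\qquad
x\p_x^2=\tfrac14(\p_s^2-s^{-1}\p_s),
\]
and $s^{-1}\p_sf=\int_0^1(\p_s^2f)(\vartheta s)\,d\vartheta$ for even $f$. Hence
smooth functions on $[0,T]\times\overline\Omega$ correspond to smooth even
functions of $s$, and
\begin{equation}\label{fold}
|f|_k\lesssim\|f\|_{C^k}\lesssim|f|_{2k},\qquad
|\p f|_k+|w_*\p^2f|_k\lesssim|f|_{k+2},\qquad |Zf|_k\lesssim|f|_{k+1},
\end{equation}
where $Z$ is $\p_\tau$ or a vector field tangent to $\p\Omega$.

The even functions form a tame direct summand of
$C^\infty([0,T]\times\tilde\Omega)$. So $C^\infty([0,T]\times\overline\Omega)$,
graded by $|\cdot|_k$, is a tame space in the sense of \cite{Ham}. By
\eqref{fold}, nonlinear differential operators are smooth tame maps of it. We use
the following form of the Nash--Moser theorem.

\begin{thm}[{\cite[I.5.3.1, II.3.1.1, III.1.1.1]{Ham}}]\label{NM}
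Let $\mathcal P$ be a smooth tame map from an open subset of a tame space into a
tame space. Suppose that $D\mathcal P(U)$ is bijective for every $U$, and that
$(U,F)\mapsto D\mathcal P(U)^{-1}F$ is continuous and tame. Then $\mathcal P$ is
locally invertible, with smooth tame local inverses.
\end{thm}

\section{Linearization of the Lagrangian equations}\label{sec:lin}
\begin{lem}\label{lem:T}
Compute $\p_\tau\sT^A$ by the chain rule, using $\p_\tau u=E\sv_0$ and
\eqref{Lag2}. Then $E\cdot\p_\tau\sT^A=\sT^{AB}\sv_B+\mathcal R^A(w,U)$, where
\[
\sT^{AB}=J^{-\kappa}\big(\delta^A_0\delta^B_0(\varepsilon I+\hat P)
-Q(\omega^A,\omega^B)\big).
\]
\end{lem}
\begin{proof}
Let $\mathcal T=J^{-\kappa}(\varepsilon u\otimes u+\hat P)$. Since
$\p_\tau(\p_\mu y^A)=-\p_\mu u^\lambda\,\p_\lambda y^A$, we have
\[
\p_\tau\sT^{A\nu}=(\p_\tau\mathcal T^{\lambda\nu}
-\mathcal T^{\mu\nu}\p_\mu u^\lambda)\,\p_\lambda y^A .
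\]
Contract the bracket with $E_a$ in the index $\nu$, and expand the result in the
basis $u^\lambda,E_b^\lambda$. Because $\hat Pu=0$, the coefficient of
$u^\lambda$ is $J^{-\kappa}((\varepsilon I+\hat P)\sv_0)_a$. Because
$w^\beta J^{-\kappa}\hat P=JP$ and $\p_\tau J=\theta J$, the coefficient of
$E_b^\lambda$ is $w^{-\beta}J$ times the $(a,b)$ entry of \eqref{rate}. It remains
to use $u^\lambda\p_\lambda y^A=\delta^A_0$ and $L=\sv_B\otimes\omega^B$.
\end{proof}

Set
\begin{equation}\label{coef}
\sM=I+r\big(\varepsilon I+\hat P-Q(\omega^0,\omega^0)\big),\qquad
\sB^j=\sT^{0j}+\sT^{j0},\qquad \sA^{jk}=J^{-\kappa}Q(\omega^j,\omega^k).
\end{equation}
By Lemma~\ref{lem:T}, $\sM$ is the coefficient of $\sv_0$ in \eqref{Lag1}. At an
equilibrium datum,
\begin{equation}\label{Qeq}
Q(\omega,\omega)=G|\omega|^2I+(K'-G)\,\omega\otimes\omega,\qquad
|\omega^0|=|\vec u|/u^0<1 .
\end{equation}
So $\sM>0$ there by Definition~\ref{def:eq}, and $\sM$ is invertible for nearby
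data. Where $\sM$ is invertible, \eqref{Lag} takes the form
\begin{equation}\label{solved}
\p_\tau\vec u=\Lin(1,w\p\vec u,w\p Y),\qquad
\p_\tau Y=\Lin(1,\p\vec u,w\p Y),
\end{equation}
with coefficients smooth in $(y,U)$. The datum therefore determines all
derivatives $\p_\tau^jU(0)$. By Borel's lemma there is a smooth \emph{approximate
solution}, that is, a function $U$ with the given datum such that $\cF(U,w)$
vanishes to infinite order at $\tau=0$.

Now let $U$ be any smooth background and $V=(\delta\vec u,\delta Y)$ a variation.
Let $\delta u\perp u$ be the induced variation of $u$. Define
\begin{equation}\label{xi}
\xi=\int_0^\tau E\cdot\delta u\,d\tau',\qquad \m=\delta Y-\mathcal B^A\p_A\xi .
\end{equation}

\begin{lem}\label{lem:lin}
The equation $D_U\cF(U,w)V=(f_0,h)$ is equivalent to
\begin{equation}\label{L}
\begin{aligned}
\sM\ddot\xi+w\sB^j\p_j\dot\xi-\D_j(\sA^{jk}\p_k\xi+\sC^j\m)
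 &=\Lin(\xi,\dot\xi,w\p\xi,w\m)+f,\\
\dot\m&=\Lin(\xi,\dot\xi,\p\xi,\m)+h,
\end{aligned}
\end{equation}
with $\xi(0)=0$ and $f=f_0+w\Lin(h)$. The coefficients are smooth functions of
finitely many derivatives of $(w,U)$.
\end{lem}
\begin{proof}
We have $\delta u=E\dot\xi$, and so $\delta\sv_A=\p_A\dot\xi+\Lin(\dot\xi)$.
Linearizing \eqref{Lag2} and subtracting $\p_\tau(\mathcal B^A\p_A\xi)$ gives the
second equation.

Up to $\m$, the variation $(\delta u,\delta Y)=(E\p_0\xi,\mathcal B^A\p_A\xi+\m)$
is obtained from the rate $(E\sv_0,\mathcal B^A\sv_A)$ by replacing $\sv_A$ with
$\p_A\xi$. Lemma~\ref{lem:T} thus gives
$E\cdot\delta\sT^A=\sT^{AB}\p_B\xi+\Lin(\m)$. The linearization of \eqref{Lag1} is
\[
\ddot\xi+w\p_\tau(E\cdot\delta\sT^0)+\D_j(E\cdot\delta\sT^j)
+\Lin(\dot\xi,w\,\delta\sT)=f_0 .
\]
Substitute the formula for $E\cdot\delta\sT^A$, eliminate $\dot\m$, and use
$\D_j(\sT^{j0}\dot\xi)=w\sT^{j0}\p_j\dot\xi+\Lin(\dot\xi)$.
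\end{proof}

For a smooth matrix $S$ we have $S\D_jT=\D_j(ST)-w(\p_jS)T$. Hence the form
\eqref{L} is preserved when the first equation is multiplied by $S$. It is also
preserved by changes of the coordinates $y$, and by multiplication of $w$ by a
positive function.

\section{Spectrum of the boundary operator}\label{sec:spec}
Fix a boundary point and an orthonormal basis $e_1,e_2,e_3$ of $\R^3$, with $e_3$
pointing in the direction of $(\p_jw)\omega^j$. Freeze $\A$ at this point. On
$L^2((0,\infty),x^\alpha dx;\mathbb C^3)$ define $\cL$ by the form
\[
\langle\cL f,g\rangle=\int_0^\infty x^\beta\,\A(\nabla f):\overline{\nabla g}\,dx,
\qquad \nabla f=if\otimes e_1+f'\otimes e_3 .
\]
Let $\cN$ be the operator obtained when $\A$ is the identity map. We call $\cL$
\emph{coercive} if $\re\langle\cL f,f\rangle\ge c_0\langle\cN f,f\rangle$ for some
$c_0>0$. This is an open condition on $\A$.

\subsection{The Laguerre representation}
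Put $\ell_j=e^{-x}L_j^{(\alpha)}(2x)$ and $\tilde\ell_j=e^{-x}L_j^{(\beta)}(2x)$,
with $\ell_{-1}=\tilde\ell_{-1}=0$. These are orthogonal bases for the weights
$x^\alpha$ and $x^\beta$. Let $e_\pm=(\pm ie_1-e_3)/\sqrt2$, so that
$e_\pm\cdot e_\pm=0$ and $e_+\cdot e_-=1$. The standard identities for Laguerre
polynomials give
\[
\nabla(v\ell_j)=\sqrt2\,v\otimes(e_+\tilde\ell_j+e_-\tilde\ell_{j-1}),\qquad
2\!\int\! x^\beta\tilde\ell_j^2=(j+\beta)\!\int\! x^\alpha\ell_j^2
=(j+1)\!\int\! x^\alpha\ell_{j+1}^2 .
\]
Consequently $\cN(v\ell_j)=(2j+\beta)v\ell_j$, and
\begin{equation}\label{tri}
\begin{aligned}
\cL(v\ell_j)={}&(j+1)Q(e_+,e_+)v\,\ell_{j+1}
+\big[(j+\beta)Q(e_-,e_+)+jQ(e_+,e_-)\big]v\,\ell_j\\
&+(j+\alpha)Q(e_-,e_-)v\,\ell_{j-1}.
\end{aligned}
\end{equation}
We take $D(\cN^{1/2})$ as form domain. A coercive $\cL$ has compact resolvent and
depends holomorphically on the entries of $\A$ \cite[VII.4]{Kato}.

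Let $\cS$ be the space of Laguerre series with rapidly decreasing coefficients.
We have $|\ell_j|\lesssim(1+j)^\alpha$ and $\ell_j'=-\ell_j-2\sum_{i<j}\ell_i$, and
$x\ell_j$ satisfies a three-term recurrence. So $\cS$ is stable under $x$ and
$\p_x$, and its elements are Schwartz functions on $[0,\infty)$.

\begin{lem}\label{lem:reg}
If $\cL$ is coercive, $f\in D(\cN^{1/2})$ and $(\cL-\lambda)f\in\cS$, then
$f\in\cS$. The same holds for $\cL^*$.
\end{lem}
\begin{proof}
Let $\Theta$ multiply $\ell_j$ by $\min(j+1,j_0)^m$. In the normalized basis,
$\cL$ is block tridiagonal with entries $O(j+1)$. So $\Theta\cL\Theta^{-1}-\cL$ is
bounded, uniformly in $j_0$. Coercivity gives
$\|\cN^{1/2}\Theta f\|\lesssim\|\Theta f\|+\|\Theta(\cL-\lambda)f\|$. Letting
$j_0\to\infty$, we see that $f\in D(\cN^m)$ implies $f\in D(\cN^{m+1/2})$.
\end{proof}

Suppose now that $\hat\pi=0$. Then $\cL$ is self-adjoint, and by \eqref{tri} it is
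the orthogonal sum of the following blocks, where $j\ge0$.
\begin{itemize}
\item On $e_+\ell_0$ it is multiplication by $\lambda_*=\beta(G+G')$.
\item On $e_2\ell_j$ it is multiplication by $(2j+\beta)G$.
\item On the span of $e_-\ell_j$ and $e_+\ell_{j+1}$ it has the matrix
\[
B_j=\begin{pmatrix} j(K'+G)+\beta(\Lambda+G)&(j+\beta)(K'-G)\\
(j+1)(K'-G)&(j+1)(K'+G)+\lambda_*\end{pmatrix}.
\]
\end{itemize}
With $\nu_j=2j+1+\beta$, one computes
\begin{align}
\tr B_j&=\nu_j(K'+G),\qquad
\det B_j=\nu_j^2K'G-(G+\beta G')(K'-\beta\Lambda),\label{det1}\\
\det(B_j-\lambda_*)&=2(j+1)(2jK'G-\beta\Delta),\qquad
\Delta:=G'K'-G\Lambda.\label{det2}
\end{align}
If $G,K,q>0$, then $\Delta>0$, since $G'>G$ and $K'>\Lambda$.

\begin{lem}\label{lem:coercive}
If $\hat\pi=0$, $G>0$, $q>0$ and $K\ge(1+\kappa)q$, then $\cL$ is coercive.
\end{lem}
\begin{proof}
The last hypothesis reads $\beta q\le\alpha K$. Hence
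\[
K'-\beta\Lambda=\beta q-\alpha K+\tfrac23(2+\beta)G\le\tfrac23(2+\beta)G,\qquad
0<G+\beta G'\le(1+\beta)K' .
\]
Since $\beta>1$, we have $\frac23(2+\beta)<1+\beta$. By \eqref{det1},
$\det B_j\gtrsim\nu_j^2$. So both eigenvalues of $B_j$ are $\gtrsim\nu_j$.
\end{proof}

\subsection{A non-real eigenvalue}
\begin{prop}\label{prop:spec}
Suppose that the scalar coefficients in \eqref{A} satisfy the hypotheses of
Lemma~\ref{lem:coercive}, and that $\mathfrak D\ne0$. Then there is
$\delta_0>0$ with the following property. For all scalar coefficients within
$\delta_0$ of the given ones, and for $\hat\pi$ in an open dense subset of
$\{|\hat\pi|<\delta_0\}$, the operator $\cL$ is coercive and has a non-real
eigenvalue.
\end{prop}
\begin{proof}
Choose a circle around $\lambda_*$ that contains no other point of the spectrum at
$\hat\pi=0$ in its closed disk. Take $\delta_0$ so small that, for all parameters
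considered, $\cL$ is coercive, the circle lies in the resolvent set and encloses
$\beta(G+G')$, $G,K,q>0$, and $\mathfrak D\ne0$. Fix the scalar coefficients.

\emph{Step 1: removing resonances.} Let $\pi_t=t(I-3e_2\otimes e_2)$. For
$\hat\pi=\pi_t$ the block decomposition persists. In the blocks not involving
$e_2$, the moduli are replaced by
\[
\Lambda_t=\Lambda+(a_1+a_2)t,\qquad G_t=G+ct,\qquad G'_t=G'+(1+c)t,\qquad
K'_t=\Lambda_t+G_t+G'_t .
\]
On $e_2\ell_j$, $G$ is replaced by $G_t^\perp=G+(c_--2c_+)t$. By \eqref{det2}, the
eigenvalue $\lambda_*(t)=\beta(G_t+G_t')$ is simple if neither of the numbers
\[
\frac\beta2\Big(\frac{G_t+G'_t}{G^\perp_t}-1\Big),\qquad
\frac\beta2\Big(\frac{G'_t}{G_t}-\frac{\Lambda_t}{K'_t}\Big)
\]
is an integer. We claim that both are non-constant functions of $t$. For the
first, this is the non-vanishing of the last factor of $\mathfrak D$. For the
second, $G\ne cq$ shows that $G_t$ and $q+t$ are linearly independent affine
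functions. So $K'_t=b_1G_t+b_2(q+t)$ for some $b_1,b_2$, and $\chi=(q+t)/G_t$ is
non-constant. The second bracket equals
\[
\chi+\frac{2+\chi}{b_1+b_2\chi}.
\]
This is non-constant if $b_2\ne0$. It is also non-constant if $b_2=0$, because
then $b_1=K'/G>0$. The claim follows. Since both functions are rational,
$\lambda_*(t)$ is simple for all small $t\neq0$.

\emph{Step 2: the third-order term.} For $z_1,z_2\in\mathbb C$ define a real
symmetric traceless matrix $\pi'$ by
\[
\pi'e_+=z_2e_-+z_1e_2,\qquad \pi'e_-=\bar z_2e_++\bar z_1e_2,\qquad
\pi'e_2=z_1e_-+\bar z_1e_+ .
\]
At $\hat\pi=\pi_t+\delta\pi'$ the operator is $\cL_t+\delta\cL'$. Here $\cL'$ is
given by \eqref{tri} with $Q$ replaced by
\begin{align*}
Q'(\omega,\omega')v={}&a_1(\omega'\cdot v)\pi'\omega+a_2(v\cdot\pi'\omega')\omega
+c_+(\omega\cdot\omega')\pi'v+c_+(v\cdot\pi'\omega)\omega'\\
&+c_-(\omega\cdot\pi'\omega')v+(1+c_-)(\omega\cdot v)\pi'\omega' .
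\end{align*}
Let $f_0=e_+\ell_0$, $f_1=e_2\ell_0$, $f_2=e_-\ell_0$ and $f_3=e_+\ell_1$. Then
\begin{align*}
\cL'f_0&=\beta(1+c)z_1f_1+z_2\big[\beta(a_2+c+1)f_2+(a_2+c)f_3\big],\\
\cL'f_1&=2\beta c_+\bar z_1f_0+(a_2+c_+)z_1(\beta f_2+f_3)+\cdots,\\
\cL'f_2&=\beta(a_1+2c_+)\bar z_2f_0+\beta(a_1+c_+)\bar z_1f_1+\cdots,\\
\cL'f_3&=\beta(a_1+1+2c_-)\bar z_2f_0+\beta(a_1+1+c_-)\bar z_1f_1+\cdots .
\end{align*}
The dots stand for multiples of the remaining basis vectors. These span a sum of
blocks, and their images under $\cL'$ have no $f_0$-component.

Let $R_t$ be the inverse of $\lambda_*(t)-\cL_t$ on the blocks other than
$\mathbb Cf_0$, extended by $R_tf_0=0$. Let $f_0^*$ take the $f_0$-component.
Since $f_0^*\cL'f_0=0$, the perturbation series of the simple eigenvalue is
\[
\lambda=\lambda_*(t)+\delta^2f_0^*\cL'R_t\cL'f_0
+\delta^3f_0^*\cL'R_t\cL'R_t\cL'f_0+O(\delta^4).
\]
Only the action of $R_t$ on $f_1,f_2,f_3$ enters. It is given by a real matrix,
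which is continuous at $t=0$ because $G'>0$ and $\Delta>0$. The coefficient of
$\delta^2$ is thus a real combination of $|z_1|^2$ and $|z_2|^2$. The coefficient
of $\delta^3$ is
\[
C_1(t)z_1^2\bar z_2+C_2(t)\bar z_1^2z_2,
\]
with $C_1,C_2$ real and continuous at $t=0$. The first term comes from the path
$f_0\to f_1\to\{f_2,f_3\}\to f_0$, and the second from the reversed path.
Inverting $\lambda_*-B_0$ gives, at $t=0$,
\[
R_0f_1=\frac{f_1}{\beta G'},\qquad
R_0(\beta f_2+f_3)=\frac{Gf_2-G'f_3}{\Delta},\qquad
R_0(\beta f_2)=\frac{(K'+G)f_2-(K'-G)f_3}{2\Delta}.
\]
Using $1+c_--c_+=1-\varpi$, we find
\begin{align*}
C_1(0)&=\frac{\beta(1+c)(a_2+c_+)}{G'\Delta}\big[G(a_1+2c_+)-G'(a_1+1+2c_-)\big],\\
C_2(0)&=\frac{\beta c_+}{G'\Delta}\big[2G(a_1+c_+)(a_2+c+1)
 -2G'(a_1+1+c_-)(a_2+c)-(1-\varpi)(K'-G)\big].
\end{align*}
Thus $C_1(0)-C_2(0)=-\beta\mathcal I/(G'\Delta)\ne0$. Fix a small $t\ne0$ and
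$z_1,z_2$ with $\im(z_1^2\bar z_2)\ne0$. Then
\begin{equation}\label{imag}
\im\lambda=\delta^3\big(C_1(t)-C_2(t)\big)\im(z_1^2\bar z_2)+O(\delta^4)\ne0
\qquad\text{for small }\delta\ne0 .
\end{equation}

\emph{Step 3: density.} Consider the monic polynomial whose roots are the
eigenvalues inside the circle, with multiplicity. Its coefficients are
real-analytic in $\hat\pi$. If all its roots were real for an open set of
$\hat\pi$, the coefficients would be real on the whole ball. The simple real root
$\lambda_*(t)$ would then stay real under small perturbations of $\pi_t$,
contradicting \eqref{imag}. So non-real eigenvalues occur on a dense set. They
persist under small perturbations.
\end{proof}

\begin{defn}
A datum is \emph{unstable} if $\sM$ is invertible on $\overline\Omega$ and, for
some boundary point and some basis as above, $\cL$ is coercive and has a non-real
eigenvalue.
\end{defn}

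\section{Invertibility of the linearization and tame estimates}\label{sec:tame}
In this section the theory is symmetrizable. We multiply the first equation of
\eqref{L} by $S$, reduce to $w=w_*$, and keep the names of the coefficients. By
Definition~\ref{def:sym} and \eqref{coef}, $\sM$ and $\sB^j$ are now symmetric,
and $(\sA^{jk})^T=\sA^{kj}$.

\begin{lem}\label{lem:H}
If $(w,U(\tau))$ is $C^0$-close to an equilibrium datum for all $\tau\in[0,T]$,
then, with uniform constants,
\begin{equation}\label{H}
\sM\ge c_0,\qquad \sA^{jk}k_jk_k\ge c_0|k|^2,\qquad
\int w^\beta\sA^{jk}\p_k\xi\cdot\p_j\xi\ge c_0\|\p\xi\|_\beta^2-C\|\xi\|_\alpha^2 .
\end{equation}
\end{lem}
\begin{proof}
These inequalities are stable under $C^0$ perturbations of the coefficients, so we
consider the equilibrium datum. There $S$ is scalar, and the first two
inequalities follow from \eqref{Qeq}. For the third, use a partition of unity and
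freeze the coefficients. The commutators are bounded by
$\|\xi\|_\beta(\|\xi\|_\beta+\|\p\xi\|_\beta)$. At interior points use
Plancherel's theorem. At a boundary point take $x=w$ as a coordinate, and choose
the other two so that $\omega^1,\omega^2,\omega^3$ are orthogonal and of equal
length there. After a tangential Fourier transform, a rotation and a scaling of
$x$, the frozen inequality is Lemma~\ref{lem:coercive}.
\end{proof}

Let $\mathbf a$ be the list of all coefficients of \eqref{L}, and let
$\mathbf f=(f,h,\dot\xi(0),\m(0))$.

\begin{prop}\label{prop:tame}
Assume \eqref{H} and $|\mathbf a|_4\le C_0$. For smooth $\mathbf f$, the system
\eqref{L} has a unique smooth solution with $\xi(0)=0$. There is
$k_0=k_0(\kappa)$ such that
\[
|\xi|_k+|\m|_k\le C_k\big(|\mathbf f|_{k+k_0}+|\mathbf a|_{k+k_0}|\mathbf f|_4\big)
\qquad\text{for all }k .
\]
\end{prop}
\begin{proof}
Put $\mathsf a_j=1+|\mathbf a|_{j+4}$ and
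$\st_j=|\mathbf f|_{j+4}+\mathsf a_j|\mathbf f|_4$. By interpolation,
\begin{equation}\label{at}
\mathsf a_0\lesssim1,\qquad \mathsf a_i\st_j\lesssim\st_{i+j}.
\end{equation}
We use this each time the Leibniz rule is applied.

\emph{Step 1: the energy estimate.} Allow an additional source $\D_jg^j$ in the
first equation, understood weakly with test functions in $\mathcal H$. Let
$\mathcal E=\|\xi\|_\alpha+\|\dot\xi\|_\alpha+\|\p\xi\|_\beta+\|\m\|_\beta$. We claim
\begin{equation}\label{energy}
\mathcal E(\tau)\lesssim\mathcal E(0)+\|g(0)\|_\beta
+\int_0^\tau\big(\|f\|_\alpha+\|\dot g\|_\beta+\|h\|_\beta\big)\,d\tau' .
\end{equation}
Test the first equation with $w^\alpha\dot\xi$. Since $\sB^j$ is symmetric,
\[
\int w^\beta\sB^j\p_j\dot\xi\cdot\dot\xi
=-\tfrac12\int\p_j(w^\beta\sB^j)\dot\xi\cdot\dot\xi=O(\|\dot\xi\|_\alpha^2).
\]
In $\int w^\beta(\sC^j\m+g^j)\cdot\p_j\dot\xi$, move the time derivative to
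$\sC^j\m+g^j$ and use the second equation. We find that
\[
\tfrac12\!\int\! w^\alpha\sM\dot\xi\cdot\dot\xi
+\!\int\! w^\beta\big(\tfrac12\sA^{jk}\p_k\xi+\sC^j\m+g^j\big)\cdot\p_j\xi
+C\big(\|\xi\|_\alpha^2+\|\m\|_\beta^2+\|g\|_\beta^2\big)
\]
has derivative bounded by a multiple of
\[
(\mathcal E+\|g\|_\beta)
\big(\mathcal E+\|f\|_\alpha+\|\dot g\|_\beta+\|h\|_\beta\big).
\]
By \eqref{H} it is comparable to $\mathcal E^2+\|g\|_\beta^2$ for large $C$. Now
\eqref{energy} follows from Gr\"onwall's inequality. In particular, solutions are
unique.

\emph{Step 2: commutators.} Let $Z$ range over $\p_\tau$ and a finite set of
generators of the vector fields tangent to $\p\Omega$. A spatial field satisfies
$Zw=zw$ with $z$ smooth, and
\[
[Z,\D_j]=z\D_j-(\p_jZ^k)\D_k+\beta w(\p_jz).
\]
Note also that $[Z,\p]=\Lin(\p)$ and that $w\p_j$ is a tangent field. So for
$|I|=k$, the pair $Z^I(\xi,\m)$ solves \eqref{L} with sources $Z^If$ and $Z^Ih$,
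together with additional sources of the following types, where $1\le i\le k$:
\begin{itemize}
\item in $f$, the terms $Z^{\le k-i}$ applied to $\ddot\xi$, $w\p\dot\xi$, $\xi$,
$\dot\xi$, $w\p\xi$ and $w\m$;
\item in $g$ and $h$, the terms $Z^{\le k-i}$ applied to $\xi$, $\dot\xi$, $\p\xi$
and $\m$.
\end{itemize}
Their coefficients, and the time derivatives of these coefficients, are
$O(\mathsf a_{i-1})$. Let $\mathcal E_k$ be the sum of the energies of
$Z^I(\xi,\m)$ over $|I|\le k$. For these additional sources,
\begin{equation}\label{comm}
\|f\|_\alpha+\|\dot g\|_\beta+\|h\|_\beta\lesssim\sum_{i=0}^k\mathsf a_i\mathcal E_{k-i}.
\end{equation}

\emph{Step 3: existence and tangential regularity.} Subtracting a Borel sum of the
formal solution, we may assume that the data vanish and that the sources are flat
at $\tau=0$. Apply Galerkin's method to $\xi$, using smooth functions dense in
$\mathcal H$, and solve the second equation exactly. The finite-dimensional
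problems are linear Volterra systems. Steps 1 and 2 with $Z=\p_\tau$ apply to
them. In the limit we get a weak solution in
$C^\infty([0,T];\mathcal H\times L^2_\beta)$, flat at $\tau=0$.

Suppose that $Z^I(\xi,\m)$ lies in this space for $|I|\le k$, and let $|I|=k$. By
Step 2, the sources in the system for $Z^I(\xi,\m)$ admit one more tangent
derivative, in the spaces used in \eqref{energy}. Pull the system back by the flow
of a tangent field. The result has the same form, with coefficients smooth in the
flow parameter. So Step 1 bounds the difference quotients along the flow, and
their time derivatives, uniformly. This proves the assertion for $k+1$. In
particular the solution is smooth in the interior.

\emph{Step 4: tangential tame estimates.} Return to the original data. Solve
\eqref{L} for $\ddot\xi$ and $\dot\m$. The right sides contain $w\p^2\xi$, $\p\xi$,
$w\p\dot\xi$ and $w\p\m$, so \eqref{fold} and induction on $j$ give
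\[
|\p_\tau^j\xi(0)|_i\lesssim\st_{i+j},\qquad|\p_\tau^j\m(0)|_i\lesssim\st_{i+j+1}.
\]
By \eqref{energy} and \eqref{comm},
$\mathcal E_k\lesssim\st_{k+2}+\sum_{i\le k}\mathsf a_i\int_0^\tau\mathcal E_{k-i}$.
Gr\"onwall's inequality, \eqref{at} and induction on $k$ yield
$\mathcal E_k\lesssim\st_{k+2}$. Away from the boundary, the proposition now follows
from Sobolev embedding.

\emph{Step 5: boundedness near the boundary.} Use coordinates $(y',x)$ with
$x=w=s^2$ and $s\leq s_0$. Let $\bar Z\in\{\p_\tau,\p_{y'}\}$, and put
\[
\Xi=(\xi,\bar Z\xi,\p_s\xi,s\m),\qquad \sN=\sA^{3k}\p_k\xi+\sC^3\m .
\]
Apply Sobolev embedding on dyadic intervals in $x$, rescaled to unit length. It
gives
\begin{equation}\label{start}
|\bar Z^I\Xi|\lesssim s^{-\beta}\st_{|I|+5},\qquad |\sN|\lesssim s^{-\beta-1}\st_5 .
\end{equation}
The first equation of \eqref{L} reads $(x\p_x+\beta)\sN=\Phi$, where
$\Phi=\Lin(\Xi,\bar Z\Xi,f)$ has coefficients smooth in $s$. By \eqref{start},
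$x^\beta\sN\to0$ as $x\to0$. Therefore
\begin{equation}\label{avg}
\sN(s)=\int_0^1\vartheta^\alpha\Phi(s\sqrt\vartheta)\,d\vartheta,\qquad
\p_s(s\sN)=(1-2\beta)\sN+2\Phi .
\end{equation}
Since $\sA^{33}$ is invertible, the definition of $\sN$ and the second equation give
\begin{equation}\label{ode}
\p_s\xi=\Lin(s\sN,s\m,s\bar Z\xi),\qquad
\p_\tau(s\m)=\Lin(s\sN,s\m,s\xi,s\bar Z\xi)+sh .
\end{equation}
Suppose that $|\bar Z^I\Xi|\lesssim s^{-\sigma}\st_{|I|+m}$ for all $I$, where
$0<\sigma\le\beta$. By \eqref{avg},
$|\bar Z^I\sN|\lesssim s^{-\sigma}\st_{|I|+m+1}$. By \eqref{ode} and Gr\"onwall's
inequality at fixed $y$,
\[
|\bar Z^I(\p_s\xi,s\m)|\lesssim s^{1-\sigma}\st_{|I|+m+1}.
\]
Integrating $\p_s\xi$ from $s_0$, we obtain
$|\bar Z^I\Xi|\lesssim s^{-\max(\sigma-1,0)}\st_{|I|+m+2}$. After
$\lceil\beta\rceil$ repetitions, $|\bar Z^I\Xi|\lesssim\st_{|I|+m}$ with
$m=m(\kappa)$.

\emph{Step 6: normal derivatives.} Extend $\xi,\m,\sN,\Phi$ evenly to $|s|<s_0$.
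The identities \eqref{avg} and \eqref{ode} remain valid there in the sense of
distributions, because $\xi$ and $s\sN$ are Lipschitz in $s$. We claim that
\[
|\p_s^j\bar Z^I\Xi|\lesssim\st_{j+|I|+m}\qquad\text{for all }j,I .
\]
The case $j=0$ is Step 5. Assume the claim up to $j$. By \eqref{avg},
$\p_s^j\bar Z^I(\Phi,\sN)$ is $O(\st_{j+1+|I|+m})$, and then so is
$\p_s^{j+1}\bar Z^I(s\sN)$. The same bound holds for
$\p_s^{j+1}\bar Z^I(\xi,\bar Z\xi)$, because $\p_s\xi$ is a component of $\Xi$. The
second equation of \eqref{ode} now bounds $\p_s^{j+1}\bar Z^I(s\m)$, and the first
bounds $\p_s^{j+1}\bar Z^I\p_s\xi$. This proves the claim.

Thus $\xi$ is smooth and even in $s$, and $s\m$ is smooth and odd. Division by $s$
costs one derivative, and the proposition follows.
\end{proof}

\section{Growth of surface waves}\label{sec:growth}
In this section no symmetry is assumed. Fix an unstable datum $\bd$ and a smooth
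approximate solution $U$. Near the unstable boundary point choose coordinates
$(y_1,y_2,x)$ centered there, with $x=w$, such that at this point and at $\tau=0$
the vectors $\omega^j$ are a common positive multiple of the $e_j$.

Consider the formal adjoint of \eqref{L}, with the weight $w^\alpha$ for the first
equation and $w^\beta$ for the second. Call its unknowns $(\psi,\chi)$. We have
$\int w^\alpha\psi\cdot\D_jT=-\int w^\beta\p_j\psi\cdot T$. So, after $\dot\chi$ is
eliminated from the first adjoint equation, the adjoint system again has the form
\eqref{L}, with $\sM^T$ and $(\sA^{kj})^T$ in place of $\sM$ and $\sA^{jk}$. Note
that $\sM=I$ on the boundary. The frozen adjoint operator is
$\cL_1=\varrho\cL^*$ for some $\varrho>0$.

Since $\cL_1$ has a non-real eigenvalue, there are $\gamma\in\mathbb C$ with
$\re\gamma>0$ and $f_*\ne0$ such that $\cL_1f_*=-\gamma^2f_*$. By
Lemma~\ref{lem:reg}, $f_*\in\cS$. Fix a nonzero $\varphi\in C_c^\infty(\R^2)$ and put
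\[
\Psi_k=e^{iky_1}\varphi(\sqrt k\,y')f_*(kx).
\]
This function, and those constructed below, are multiplied by a fixed cutoff in
$x$ equal to $1$ near $x=0$. The resulting errors are $O(k^{-\infty})$.

Let $\mathcal Q$ be the space of finite sums of products
$t^i\varphi_1(z)f(X)$, with $\varphi_1\in C_c^\infty(\R^2)$ and $f\in\cS$. We evaluate
such functions at $t=\sqrt k\,\tau$, $z=\sqrt k\,y'$, $X=kx$.

\begin{lem}\label{lem:wkb}
For every $N'$ there are finitely many $\psi_i,\chi_i\in\mathcal Q$, with
$\psi_0=\varphi(z)f_*(X)$, such that
\[
\psi=e^{iky_1-\gamma t}\sum_ik^{-i/2}\psi_i,\qquad
\chi=k^{1/2}e^{iky_1-\gamma t}\sum_ik^{-i/2}\chi_i
\]
solve the adjoint system up to errors that are uniformly $O(k^{-N'})$.
\end{lem}
\begin{proof}
Insert these expressions and divide both equations by $k$. Expand the coefficients
in Taylor series at the base point. Multiplication by $t,z,X$ and differentiation
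in $t,z,X$ preserve $\mathcal Q$. In the first equation, all terms other than
$\ddot\psi$ and the frozen second-order operator carry at least one factor
$k^{-1/2}$. At order $k^{-i/2}$ we therefore obtain
\[
\big((\p_t-\gamma)^2+\cL_1\big)\psi_i=F_i,\qquad(\p_t-\gamma)\chi_i=H_i .
\]
Here $F_0=0$, the term $F_i\in\mathcal Q$ depends on the $\psi_j,\chi_j$ with $j<i$,
and $H_i\in\mathcal Q$ depends on these and on $\psi_i$.

The second equation can be solved in $\mathcal Q$ because $\gamma\ne0$. For the
first, write the operator as $\p_t(\p_t-2\gamma)+(\cL_1+\gamma^2)$, and decompose by
the Riesz projection of $\cL_1$ at $-\gamma^2$. Its range is finite-dimensional and
lies in $\cS$ by Lemma~\ref{lem:reg}. On the range, $\cL_1+\gamma^2$ is nilpotent,
and $\p_t(\p_t-2\gamma)$ has a right inverse on polynomials. On the complement,
$\cL_1+\gamma^2$ has an inverse that preserves $\cS$, and $\p_t$ is nilpotent on each
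polynomial. In both cases a finite Neumann series gives a solution in $\mathcal Q$.

After the terms of index at most $i$, the error is bounded by
$Ck^{1-(i+1)/2}(1+t)^Ce^{-t\re\gamma}$. Take $i$ large.
\end{proof}

For $N\ge1$, let $\bd_k$ be the datum obtained from $\bd$ by adding to $\vec u_0$
the spatial part of $k^{-N}E\re\Psi_k$. Put $\tau_k=k^{-1/2}\log^2k$.

\begin{prop}\label{prop:growth}
For all large $k$, every $C^1$ solution $U_k$ of \eqref{Lag} on $[0,\tau_k]$ with
datum $\bd_k$ satisfies
\[
\|U_k-U\|_{C^1([0,\tau_k]\times\overline\Omega)}\ge k^{-N/2}.
\]
\end{prop}
\begin{proof}
Suppose that $V=U_k-U$ has $C^1$ norm less than $k^{-N/2}$. We have
$\cF(U_k,w)=0$, and $\cF(U,w)=O(k^{-\infty})$ on $[0,\tau_k]$. Taylor's formula gives
$D_U\cF(U,w)V=O(k^{-N})$. Thus the pair $(\xi,\m)$ defined by \eqref{xi} solves
\eqref{L} with
\[
|f|+|h|\lesssim k^{-N},\qquad \xi(0)=0,\qquad \dot\xi(0)=k^{-N}\re\Psi_k,\qquad
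|\m(0)|\lesssim k^{-N}.
\]
Moreover $\xi,\dot\xi,\p\xi,\m$ are uniformly bounded.

Pair the two equations with $w^\alpha\bar\psi$ and $w^\beta\bar\chi$, where
$(\psi,\chi)$ is given by Lemma~\ref{lem:wkb} with $N'>N+\beta+2$. Integrate by parts
over $[0,\tau_k]\times\Omega$. The lateral boundary terms contain the factor
$w^\beta$ and vanish. The terms at $\tau=\tau_k$ contain $e^{-\gamma\log^2k}$ and are
$O(k^{-\infty})$. We obtain
\begin{equation}\label{green}
\Big|\int_{\tau=0}\big(w^\alpha\bar\psi\cdot\sM\dot\xi+w^\beta\bar\chi\cdot\m\big)\Big|
\lesssim\iint\big(w^\alpha|\psi||f|+w^\beta|\chi||h|\big)+k^{-N'} .
\end{equation}
In the scaled variables, $w^\alpha dy=k^{-1-\beta}X^\alpha\,dX\,dz$ and
$d\tau=k^{-1/2}dt$. So the right side of \eqref{green} is
$O(k^{-N-1-\beta-1/2})$, and so is the term with $\chi$ on the left. The remaining
term equals
\[
\tfrac12k^{-N-1-\beta}\Big(\int X^\alpha|\varphi f_*|^2\,dX\,dz+o(1)\Big),
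\]
because the part with phase $e^{-2iky_1}$ is negligible. This is a contradiction for
large $k$.
\end{proof}

\begin{lem}\label{lem:taylor}
Let $V^{(j)}$ be the difference of the formal derivatives $\p_\tau^jU(0)$ determined by
$\bd_k$ and by $\bd$. Then $\|V^{(j)}\|_{C^1(\overline\Omega)}\le C_jk^{-N+(j+3)/2}$.
\end{lem}
\begin{proof}
Let $\mathcal K^\sigma$ be the class of sequences satisfying
$|w^m\p^IV|\le C_{m,I}k^{\sigma+|I|-m}$ for all $m,I$. Then $\Psi_k\in\mathcal K^0$.
The operator $\p$ raises $\sigma$ by one, and $w\p$ preserves it. Exponents add under
products. Multiplication by smooth functions of $y$ and of elements of
$\mathcal K^0$ preserves each class.

We claim that the $\vec u$-component of $V^{(j)}$ lies in $\mathcal K^{-N+j/2}$, and
that the $Y$-component lies in $\mathcal K^{-N+(j+1)/2}$. This holds for $j=0$. For the
inductive step, differentiate \eqref{solved} $j$ times in $\tau$ and subtract. The terms
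linear in $V$ obey the claim for $j+1$, since the only derivative without a factor $w$
is $\p\vec u$ in the equation for $Y$. Each further factor $V^{(i)}$ belongs to
$\mathcal K^{i/2}$, because $N\ge1$. So the nonlinear terms obey the claim as well.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}
\begin{thm}[Well-posedness]\label{thm:A}
Suppose that the theory is symmetrizable. Every equilibrium datum has a
$C^1$-neighborhood in which each datum $\bd$ has the following properties. There is
$T>0$ such that all data $C^\infty$-close to $\bd$ have a solution of \eqref{Lag} in
$C^\infty([0,T]\times\overline\Omega)$. This solution is unique among $C^1$ solutions,
and it is a smooth tame function of the datum. In particular, the problem is well
posed at $\bd$, with $\vartheta=1$.
\end{thm}
\begin{proof}
\emph{Existence.} Let $U^a$ be an approximate solution with datum $\bd$. On a short
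interval $[0,T_1]$ it satisfies the hypothesis of Lemma~\ref{lem:H}. Define
\[
\mathcal P(U,w)=\big(\cF(U,w),\,U|_{\tau=0},\,w\big)
\]
on a small neighborhood of $(U^a,w)$. This is a smooth tame map for the norms
$|\cdot|_k$. In its linearization, the variation of $w$ contributes a tame source term.
By Lemma~\ref{lem:lin} and Proposition~\ref{prop:tame}, $D\mathcal P$ is bijective and
its inverse is tame. The same estimate, applied to differences, shows that the inverse
is continuous. By Theorem~\ref{NM}, $\mathcal P$ has a smooth tame inverse near
$\mathcal P(U^a,w)$.

Let $\chi_0$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
Since $\cF(U^a,w)$ is flat at $\tau=0$, the functions $F_T=\chi_0(\tau/T)\cF(U^a,w)$
converge to it in $C^\infty$ as $T\to0$. Fix a small $T$. For data $(w',U_0')$ near
$\bd$, the function $\mathcal P^{-1}(F_T,U'_0,w')$ solves \eqref{Lag} on $[0,T]$. It is
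smooth and tame in the datum. Its derivative is therefore locally bounded from some
$C^{N_0}$ to $C^1$, which gives the Lipschitz estimate.

\emph{Uniqueness.} Let $U$ be this solution and $U'$ a $C^1$ solution with the same
datum. Put $V=U'-U$. The remainder
\[
\mathsf q^A=\sT^A(w,U')-\sT^A(w,U)-D_U\sT^A(w,U)V
\]
satisfies $|\mathsf q^A|+|\p_\tau\mathsf q^A|\lesssim|V|$. Subtract the equations
\eqref{Lag} for $U$ and $U'$, and define $(\xi,\m)$ by \eqref{xi}. This pair solves
\eqref{L} with an additional source $\D_jg^j$, where $g^j=-E\cdot\mathsf q^j$ and
\[
|f|\lesssim|\delta\vec u|+w|V|,\qquad|\dot g|+|h|\lesssim|V| .
\]
Here $|\delta\vec u|\lesssim|\dot\xi|$ and $|V|\lesssim|\dot\xi|+|\p\xi|+|\m|$. So
\eqref{energy} gives $\mathcal E\lesssim\int_0^\tau\mathcal E$, and $V=0$.
\end{proof}

For small $T$ the map $\phi$ is an embedding. Theorem~\ref{thm:A} then gives a solution
of \eqref{IS} on its image, satisfying the physical vacuum condition. Closeness to
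equilibrium was used only to define $S$ and to obtain \eqref{H}.

\begin{thm}[Ill-posedness]\label{thm:B}
Suppose that an equilibrium datum has $\mathfrak D\ne0$ at some boundary point. Then it
has a $C^1$-neighborhood $\mathcal V$ with the following properties.
\begin{enumerate}
\item[(a)] The unstable data contain an open dense subset of $\mathcal V$.
\item[(b)] The problem is well posed at no datum of $\mathcal V$.
\item[(c)] Let $(w,X_0,\vec u_0,\Sigma_0)\in\mathcal V$ be unstable, and let
$l\ge5+\frac1{2\kappa}$ be an integer. There is a ball around $\vec u_0$ in
$H_w^{2l,\,l+1/(2\kappa)}$ such that, for all $\vec u$ in this ball outside a meagre
set, the datum $(w,X_0,\vec u,\Sigma_0)$ has no solution in
$C^{l+2}([0,T];C^2(\overline\Omega))$ for any $T>0$.
\end{enumerate}
\end{thm}

The space in (c) is the velocity space of \cite{Z2,DIT}. In that scale one unit of $l$
corresponds to two time derivatives. For large $l$, part (c) thus excludes even
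solutions that lose about half of their derivatives.

\begin{proof}
(a) Instability is an open condition. By Proposition~\ref{prop:spec}, any datum near the
given one becomes unstable when a suitable, arbitrarily small constant matrix is added to
$\hat\pi$.

(b) Otherwise the neighborhood in Definition~\ref{def:wp} contains an unstable datum
$\bd$. Take its solution as the approximate solution $U$ of Section~\ref{sec:growth}. If
$N$ is large, then $\bd_k$ belongs to this neighborhood for large $k$, and
$\|\bd_k-\bd\|_{C^{N_0}}\lesssim k^{N_0-N}$. Proposition~\ref{prop:growth} gives
$k^{-N/2}\lesssim k^{\vartheta(N_0-N)}$. Since $\vartheta>\frac12$, this is false for large
$N$.

(c) The space embeds in $C^0$. So we can choose the ball such that all its smooth
elements give unstable data. Let $\mathcal X_i$ be the set of velocities in the ball that
have a solution on $[0,1/i]$ with $C^{l+2}_\tau C^2_y$ norm at most $i$ and with
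$J,\varepsilon\ge1/i$. It suffices to prove that each $\mathcal X_i$ is nowhere dense.

Suppose not. Choose a smooth velocity in the ball that is interior to
$\overline{\mathcal X_i}$. Let $\bd$ be the corresponding datum, and define $\bd_k$ with
$N=l$. By scaling,
\[
\|k^{-l}\Psi_k\|_{H_w^{2l,\,l+1/(2\kappa)}}\lesssim k^{-1-1/(2\kappa)}\to0 .
\]
So the velocity of $\bd_k$ lies in $\overline{\mathcal X_i}$ for large $k$. By the
Arzel\`a--Ascoli theorem, $\bd_k$ has a solution $U_k\in C^{l+1}_\tau C^1_y$ on $[0,1/i]$.
Its derivative $\p_\tau^{l+1}U_k$ is Lipschitz in $\tau$ with values in $C^1$, uniformly in
$k$. Differentiating \eqref{solved} shows that the derivatives $\p_\tau^jU_k(0)$, for
$j\le l+1$, are the formal ones. Taylor's formula and Lemma~\ref{lem:taylor} give
\[
\|U_k-U\|_{C^1([0,\tau_k]\times\overline\Omega)}
\lesssim\sum_{j\le l+1}k^{-l+(j+3)/2}\tau_k^{\max(j-1,0)}+\tau_k^{l+1}
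\lesssim\big(k^{2-l}+k^{-(l+1)/2}\big)\log^{2l+2}k .
\]
Since $l\ge5$, this is $o(k^{-l/2})$, contradicting Proposition~\ref{prop:growth}.
\end{proof}

\begin{cor}\label{cor}
Fix an equilibrium datum.
\begin{enumerate}
\item[(a)] Suppose that $\varpi=c=0$, $a\ge0$ and $b\ne0$ at some boundary point. Then the
conclusions of Theorem~\ref{thm:B} hold. For an ideal gas, $b\ne0$ whenever
$\lambda_{\Pi\pi}/\tau_\Pi\ge0$.
\item[(b)] Suppose that $\varpi\equiv1$, that $a-1-b$ is constant, and that
$0\le c<G/\hat p$ at some boundary point. Then the problem is well posed at this datum if
and only if
\[
\frac{\delta_{\pi\pi}}{\tau_\pi}=1+\p_\rho p+\frac{\lambda_{\Pi\pi}}{\tau_\Pi}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
In case (a), formula \eqref{I} reduces to $\mathcal I=b(G+aq)$, and
$\mathfrak D=2G^2\mathcal I$. For an ideal gas, $\p_\rho p=\kappa$. In case (b), it reduces
to
\[
\mathcal I=\tfrac12(1+c)(a-1-b)\big(2G+(1-c)q\big),
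\]
and all factors of $\mathfrak D$ other than $a-1-b$ are positive at the given point. If
$a\ne1+b$, Theorem~\ref{thm:B} applies. If $a=1+b$, the theory is symmetrizable and
Theorem~\ref{thm:A} applies.
\end{proof}

\begin{rmk}
Take $\varpi=-1$ and the ratios $a=\frac43$, $c=\frac57$ found in \cite{DNMR} for massless
particles. Then
\[
49\,\mathcal I=\big(280b-\tfrac{422}3\big)G+(240b-128)q+14K .
\]
So Theorem~\ref{thm:B} applies if $b\ge\frac8{15}$ and $G/q\notin\{\frac57,8\}$. This
includes ideal gases of adiabatic index $\frac53$ or $2$ with $\eta=\tau_\pi p$ and
$\lambda_{\Pi\pi}=0$.
\end{rmk}

\end{document}
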